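\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}{\vec m}
\newcommand{\w}{\vec w}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A positivity-preserving matrix drift-diffusion model]{Global strong solutions to a
positivity-preserving matrix drift-diffusion model for spin transport with nonuniform
magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No spin transport model whose spin-up and spin-down densities obey the two-current equations,
and whose transverse spin relaxes at a bounded rate, keeps the density matrix positive
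semidefinite. This applies to the matrix drift-diffusion model of Possanner and Negulescu.
An explicit nonlinear correction is introduced that acts only on the transverse spin.
The corrected system, coupled to the Poisson equation in three dimensions, has a unique global
strong solution for large data, any applied voltage, any polarization below one, and any
twice differentiable magnetization depending on space and time. The density matrix is positive
semidefinite and bounded uniformly in time. For equilibrium boundary data, the von Neumann
entropy is monotone and decays exponentially. If the magnetization solves the
Landau-Lifshitz-Gilbert equation, the coupled solution can break down only through blow-up of
the gradient of the magnetization.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spin-coherent electron transport in a magnetic semiconductor whose
magnetization $\m(x,t)\in\R^3$, $|\m|=1$, varies in space and time. The unknown is the Hermitian
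density matrix $N=\frac12n_0\sigma_0+\vec n\cdot\vec\sigma$, where $\sigma_0$ is the
$2\times2$ identity matrix and $\vec\sigma$ is the triple of Pauli matrices. Set
$S=\m\cdot\vec\sigma$ and $\Pi_\pm=\frac12(\sigma_0\pm S)$. The spin-up and spin-down densities
and the transverse part of $N$ are
$$
 n_\pm=\tr(\Pi_\pm N),\qquad N_\perp=\tfrac12(N-SNS)=\w\cdot\vec\sigma,\qquad
 \w=\vec n-(\vec n\cdot\m)\m .
$$
In a bounded domain $\Omega\subset\R^3$, we study the equations
\begin{align}
 &\pa_tN+\diver J+i\gamma[N,S]=\frac1\tau\Big(\frac12n_0\sigma_0-N\Big)-\Gamma N_\perp,
 \label{N}\\
 &J=-d\,G-\tfrac12(BN+NB),\qquad G=\na N+N\na V, \label{J}\\
 &{-}\lambda_D^2\Delta V=n_0-C(x), \label{V}\\
 &N=N_D:=\tfrac12n_D\sigma_0,\quad V=V_D\quad\mbox{on }\pa\Omega,\qquad N(0)=N^0. \label{bic}
\end{align}
Here $V$ is the electric potential and $C$ the doping. The positive constants $\gamma$, $\tau$,
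$\lambda_D$ are the exchange strength, the spin-flip time, and the Debye length. Given a
diffusivity $D(x)>0$ and a polarization $p(x)\in[0,1)$, let
$$
 D_\pm=\frac{D}{1\pm p},\qquad a_\pm=\sqrt{D_\pm},\qquad \varrho=a_+n_++a_-n_-,\qquad
 g_\pm=\tr(\Pi_\pm G).
$$
The coefficients in \eqref{N}-\eqref{J} are
\begin{equation}\label{coef}
\begin{gathered}
 d=a_+a_-\frac{a_-n_++a_+n_-}{\varrho},\qquad B=b_+\Pi_++b_-\Pi_-,\\
 b_\pm=\pm(D_+-D_-)\frac{a_\pm g_\pm}{\varrho},\qquad \Gamma=\frac{|b_+-b_-|^2}{8D_+}.
\end{gathered}
\end{equation}
The quantities $J$, $G$, $B$, $g_\pm$, $b_\pm$ have three spatial components, and
$|G|^2=\sum_j\tr(G_j^2)$.

System \eqref{N}-\eqref{coef} corrects the model of Possanner and Negulescu \cite{PN}, in which
$\Gamma=0$ and the current is
\begin{equation}\label{Jlin}
 J_{\rm lin}=-DP^{-1/2}GP^{-1/2},\qquad P=\sigma_0+pS .
\end{equation}
We call this the linear model. The two models have the same formulas for the charge, spin-up,
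and spin-down currents, and the same linearization at thermal equilibrium. They coincide if
$p=0$, or if $\m$ is constant and $N_\perp=0$. The linear model, however, does not preserve
the inequality $N\ge0$, without which $N$ is not a density matrix.

\subsection{State of the art}

El Hajj \cite{ElH} derived two-current and spin-vector drift-diffusion models from the spinor
Boltzmann equation, and Glitzky \cite{Gli} analyzed a two-current model in two dimensions.
Matrix-valued scattering rates lead to \eqref{Jlin}. In \cite{PN}, positivity is shown for one
kinetic collision operator, while the diffusion limit is performed for another.

J\"ungel, Negulescu, and Shpartko \cite{JNS} obtained bounded weak solutions to the linear
model for constant $\m$. If $V$ is self-consistent, they also need constant $D$ and $p$. They
asked whether the von Neumann entropy decreases, and gave formal evidence that it does not.
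The numerical analysis in \cite{CJS} and the large-time result of Holzinger and J\"ungel
\cite{HJ} use a constant magnetization too. Variable magnetizations were treated by Zamponi
\cite{Zam} for a saturated drift velocity, and by Zamponi and J\"ungel \cite{ZJ} for $p=0$ in two
dimensions, with coupling to the Maxwell and Landau-Lifshitz equations. We know of no global
large-data result for a full matrix model that combines variable $\m$, $p\ne0$, and the
self-consistent drift $N\na V$.

The form of \eqref{N}-\eqref{J} is borrowed from the theory of hybrid classical-quantum
dynamics; see Di\'osi \cite{Dio}, Bauer, Bernard, and Tilloy \cite{BBT}, and Oppenheim et al.\
\cite{OSSW}. There, a linear completely positive diffusion has a scalar diffusivity, and a
spin-dependent drift must be accompanied by decoherence. Our contribution is a state-dependent
choice of these coefficients that reproduces the unequal diffusivities $D_\pm$, and the analysis
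of the resulting quasilinear system.

\subsection{Various formulations}

We use three ways of writing the equations.

\medskip\noindent{\em 1.\ Longitudinal and transverse currents:}
From \eqref{coef}, we have $b_\pm n_\pm=(D_\pm-d)g_\pm$. With $\bar b=\frac12(b_++b_-)$, this gives
\begin{equation}\label{split}
\begin{aligned}
 J&=-D_+g_+\Pi_+-D_-g_-\Pi_--d\,G_\perp-\bar bN_\perp,\\
 J_{\rm lin}&=-D_+g_+\Pi_+-D_-g_-\Pi_--a_+a_-G_\perp .
\end{aligned}
\end{equation}
Since $d=a_+a_-$ for $n_+=n_-$, the correction is transverse, and it is at least quadratic in
$(\vec n,G)$. The condition $N\ge0$ means that $n_\pm\ge0$ and $|\w|^2\le n_+n_-$. Together with
$n_0>0$, it implies
\begin{equation}\label{bounds}
 |\w|\le\frac{n_0}2,\qquad D_+\le d\le D_-,\qquad |b_\pm|\le K\frac{|g_\pm|}{n_0},\qquad
 |\na d|\le K\Big(1+\frac{|\na n_+|+|\na n_-|}{n_0}\Big).
\end{equation}
Throughout, $K$ and $c$ are generic positive constants.

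\medskip\noindent{\em 2.\ Spin-up and spin-down densities:}
Write $\w\cdot\na\m=(\w\cdot\pa_j\m)_j$ and $\vec G=\na\vec n+\vec n\na V$. Multiply \eqref{N} by
$\Pi_\pm$, take the trace, and use $\pa\Pi_\pm=\pm\frac12\pa\m\cdot\vec\sigma$ and
$\m\cdot\pa\m=0$. This yields
\begin{align}
 &\pa_tn_\pm=\diver(D_\pm g_\pm)\mp R,\qquad g_\pm=\na n_\pm+n_\pm\na V\mp\w\cdot\na\m,
 \label{pop}\\
 &R=d\,\na\m:\vec G+\bar b\cdot(\w\cdot\na\m)-\w\cdot\pa_t\m+\frac{n_+-n_-}{2\tau}.\notag
\end{align}
For constant $\m$, these are the two-current equations. (The coefficients are printed as
$D(1\pm p)$ in \cite{JNS}; formula \eqref{Jlin} gives $D/(1\pm p)$.)

The only term of $R$ containing $\na\w$ is
$$
 d\,\na\m:\na\w=\diver(d\,\w\cdot\na\m)-(\w\cdot\na\m)\cdot\na d-d\,\w\cdot\Delta\m .
$$
Set $\omega=|\pa_t\m|+|\Delta\m|$. If $\na\m$ is bounded and \eqref{bounds} holds, then
\begin{equation}\label{pop2}
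\begin{gathered}
 \pa_tn_\pm=\diver\big(D_\pm(\na n_\pm+n_\pm\na V)+F_\pm\big)\mp f,\\
 |F_\pm|\le Kn_0,\qquad |f|\le K(|\na n_+|+|\na n_-|)+Kn_0(1+|\na V|+\omega).
\end{gathered}
\end{equation}
The transverse spin no longer appears in these bounds.

\medskip\noindent{\em 3.\ Eigenbasis of the density matrix:}
At a fixed point $(x,t)$, write all matrices in an orthonormal eigenbasis of $N$, with eigenvalues
$\nu_{1,2}=\frac12n_0\pm|\vec n|$. For a function $h$ that is $C^1$ near the spectrum, the
Daleckii-Krein formula \cite[Section V.3]{Bha} reads
\begin{equation}\label{DK}
 (\pa_jh(N))_{kl}=\frac{h(\nu_k)-h(\nu_l)}{\nu_k-\nu_l}(\pa_jN)_{kl},
\end{equation}
where the quotient is $h'(\nu_k)$ if $\nu_k=\nu_l$. Fix a direction $j$ and write $B$ for $B_j$.
Since $B=\bar b\sigma_0+\frac12(b_+-b_-)S$ and $S^2=\sigma_0$, we find for Hermitian $Y$ that
\begin{align}
 &\tr\big(\tfrac12(BN+NB)Y\big)=\nu_1B_{11}Y_{11}+\nu_2B_{22}Y_{22}
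  +(\nu_1+\nu_2)\operatorname{Re}(B_{12}\overline{Y_{12}}),\label{e1}\\
 &\sum_j|(B_j)_{12}|^2=\tfrac14|b_+-b_-|^2|S_{12}|^2=2D_+\Gamma|S_{12}|^2,\label{e2}\\
 &\tr(N_\perp h(N))=\tfrac12(\nu_1-\nu_2)(h(\nu_1)-h(\nu_2))|S_{12}|^2,\label{e3}\\
 &\tr\big((N-\tfrac12n_0\sigma_0)h(N)\big)=\tfrac12(\nu_1-\nu_2)(h(\nu_1)-h(\nu_2)),\qquad
  \tr([N,S]h(N))=0.\label{e4}
\end{align}

\subsection{Main results}

Let $\Omega$ be bounded and smooth, and let $5<q<\infty$. We assume that for some $\delta_0>0$,
\begin{equation}\label{hyp}
\begin{gathered}
 D,p\in W^{1,\infty}(\Omega),\quad D\ge\delta_0,\quad 0\le p\le1-\delta_0,\quad
 C\in L^\infty(\Omega),\\
 n_D,V_D,N^0\in W^{2,q}(\Omega),\quad n_D\ge\delta_0,\quad N^0\ge0,\quad\tr N^0\ge\delta_0,\quad
 N^0=N_D\mbox{ on }\pa\Omega .
\end{gathered}
\end{equation}
Let $W^{2,1}_r(0,T)=W^{1,r}(0,T;L^r(\Omega))\cap L^r(0,T;W^{2,r}(\Omega))$. A {\em strong solution}
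on $[0,T_*)$ is a function $N$ that lies in $W^{2,1}_q(0,T)$ for all $T<T_*$, satisfies $N\ge0$
and $n_0>0$ on $\overline\Omega\times[0,T_*)$, and solves \eqref{N}-\eqref{coef}.

\begin{theorem}[Existence of strong solutions I]\label{thm1}
Assume \eqref{hyp}. Let $\m\in C^2(\overline\Omega\times[0,\infty))$ have bounded first and second
derivatives and $|\m|=1$. Then \eqref{N}-\eqref{coef} has a unique strong solution on
$[0,\infty)$, and
$$
 \sup_{t>0}\big(\|N(t)\|_{L^\infty(\Omega)}+\|V(t)\|_{W^{2,q}(\Omega)}\big)<\infty .
$$
\end{theorem}

The first point of the proof is that the dephasing term $\Gamma N_\perp$ keeps $N\ge0$. This
allows us to use \eqref{pop2}, which has a diagonal principal part. The Poisson equation then
contributes a cubic damping term to the $L^2$ estimate, as in \cite{GG,JNS}. The coefficients
\eqref{coef} are singular at $n_0=0$, and \eqref{pop2} has no minimum principle. We exclude
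vacuum by showing that a zero of $n_0$ would be both of infinite and of finite order.

Next, let the magnetization respond to the spin through the Landau-Lifshitz-Gilbert equation
\begin{equation}\label{LLG}
\begin{gathered}
 \pa_t\m=-\m\times\vec H-\alpha\,\m\times(\m\times\vec H),\qquad\vec H=\Delta\m+\kappa\vec n,\\
 \pa\m/\pa\nu=0\mbox{ on }\pa\Omega,\qquad \m(0)=\m^0,
\end{gathered}
\end{equation}
with arbitrary constants $\alpha,\kappa>0$ and outer normal $\nu$. A strong solution of the
coupled system is also required to satisfy $\m\in W_q^{2,1}(0,T)$ for $T<T_*$ and $|\m|=1$.

\begin{theorem}[Existence of strong solutions II]\label{thm2}
Assume \eqref{hyp}, and let $\m^0\in W^{2,q}(\Omega)$ satisfy $|\m^0|=1$ and $\pa\m^0/\pa\nu=0$ on
$\pa\Omega$. Then \eqref{N}-\eqref{coef}, \eqref{LLG} has a unique strong solution on a maximal
interval $[0,T_*)$. If $T_*<\infty$, then
$$
 \limsup_{t\to T_*}\|\na\m(t)\|_{L^\infty(\Omega)}=\infty .
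$$
\end{theorem}

Thus the electrons cannot produce a singularity while the magnetization remains Lipschitz
continuous, however strong the coupling is.

Our third result concerns the von Neumann entropy (free energy) considered in \cite{JNS},
$$
 H_Q=\int_\Omega\Big(\tr\big[N(\log N-\log N_D-\sigma_0)+N_D\big]
 +\frac{\lambda_D^2}{2}|\na(V-V_D)|^2\Big)dx .
$$
Set $\mu_D=\log(n_D/2)+V_D$. The data $(n_D,V_D)$ are in {\em thermal equilibrium} if $\mu_D$ is
constant and $-\lambda_D^2\Delta V_D=n_D-C$ in $\Omega$.

\begin{theorem}[Monotonicity and decay of $H_Q$]\label{thm3}
The solutions in Theorems \ref{thm1} and \ref{thm2} satisfy, for $s<t$,
\begin{equation}\label{ent}
 H_Q(t)+\int_s^t\!\!\int_\Omega\Big(\frac{D_+}{2}\frac{|G|^2}{n_0}
 +\frac{4|\vec n|^2}{\tau n_0}\Big)dx\,dt'
 \le H_Q(s)-\int_s^t\!\!\int_\Omega\tr J\cdot\na\mu_D\,dx\,dt'.
\end{equation}
In particular, $H_Q$ is nonincreasing for data in thermal equilibrium. For such data, in the
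setting of Theorem \ref{thm1}, there is $c>0$ such that
$$
 c\|N(t)-N_D\|_{L^2(\Omega)}^2\le H_Q(t)\le e^{-ct}H_Q(0),\qquad t\ge0 .
$$
\end{theorem}

Finally, an unbounded dephasing rate cannot be avoided. To leave boundary effects aside, we
state this on the torus $\mathbb T^3=(\R/2\pi\mathbb Z)^3$.

\begin{proposition}[Necessity of dephasing]\label{prop}
Let $\m$, $D>0$, and $p\in(0,1)$ be constant, and let $\Gamma_0>0$. There exist a smooth $N^0>0$ on
$\mathbb T^3$, a constant $C$, and $t_0>0$ such that no $N\in C^0([0,t_0];L^1(\mathbb T^3))$ with
$N(0)=N^0$ has all of the following properties:
\begin{itemize}
\item[(i)] $(n_+,n_-,V)$ is the smooth solution to \eqref{V} and \eqref{pop};
\item[(ii)] $\pa_t\w+\diver\vec j=\vec r$ for some integrable $\vec j$, $\vec r$ with
$|\vec r|\le\Gamma_0n_0$;
\item[(iii)] $N\ge0$.
\end{itemize}
\end{proposition}

The transverse current $\vec j$ is arbitrary; it may be nonlinear or nonlocal. A positive
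semidefinite solution of the linear model satisfies (i) and (ii) with $\Gamma_0=\gamma+1/(2\tau)$.
Hence the linear model loses positivity, even for constant $\m$.

These results have definite limits. Theorems \ref{thm1}-\ref{thm3} concern the corrected system,
and they do not give global existence for the linear model with variable $\m$. The correction is
motivated by positivity (Proposition \ref{prop} and Remark \ref{rem}); we do not derive it from a
kinetic equation. Coefficients with jumps are not covered, and Theorem \ref{thm2} does not exclude
singularities of $\m$.

Section \ref{sec.ex} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3}
is proved in Section \ref{sec.ent} and Proposition \ref{prop} in Section \ref{sec.nec}. The lemma
that excludes vacuum is proved in the appendix.

\section{Existence of solutions}\label{sec.ex}

We use three standard results. Let $1<r<\infty$, and consider a bounded time interval.

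\smallskip\noindent{\bf(A)} Let $\mathcal A(x,t)$ be a bounded, uniformly continuous matrix with
eigenvalues in a compact subset of $\{\operatorname{Re}z>0\}$. Under homogeneous Dirichlet or
Neumann conditions, $\pa_tv-\mathcal A\Delta v=f\in L^r$ with $v(0)=0$ has a unique solution in
$W^{2,1}_r$, and $\|v\|_{W^{2,1}_r}\le K\|f\|_{L^r}$ \cite{DHP}. The Lopatinskii-Shapiro condition
holds because the decaying solutions on the half-line are $e^{-y\mathcal B}v_0$, where
$\mathcal B=(\lambda\mathcal A^{-1}+|\xi|^2)^{1/2}$ is invertible.

\smallskip\noindent{\bf(B)} Let $a(x,t)$ be a bounded, uniformly continuous, uniformly positive
diagonal matrix, and let $\beta$ be bounded. The solution to the system
$\pa_tv-\diver(a\na v)=\beta\cdot\na v+f$ with zero initial and Dirichlet data satisfies
$$
 \|v\|_{L^r(W^{1,r})}+\|\pa_tv\|_{L^r(W^{-1,r})}\le K\|f\|_{L^r(W^{-1,r})};
$$
see \cite{DK}. By Sobolev embedding, the left-hand side controls the space-time $L^s$ norm of $v$
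if $1/s>1/r-1/5$ and $s<\infty$. It controls a H\"older norm if $r>5$.

\smallskip\noindent{\bf(C)} Let $X_1\subset X_0$ be densely embedded Banach spaces, and let
$\mathcal U$ be open in the trace space $(X_0,X_1)_{1-1/q,q}$. Let
$(A,F):\mathcal U\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz, and let each $A(u)$ have
maximal $L^q$ regularity. Then $u'+A(u)u=F(u)$, $u(0)\in\mathcal U$, has a unique maximal solution
in $W^{1,q}_{\rm loc}(X_0)\cap L^q_{\rm loc}(X_1)$. If its existence time $T_*$ is finite, then
$u(t)$ has no limit in $\mathcal U$ as $t\to T_*$ \cite[Section 5.1]{PS}.

\subsection{Proof of Theorem \ref{thm1}}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

{\em Step 1: Local solution.}
Equation \eqref{N} has the form $\pa_tN=\mathcal A\Delta N+\mathcal F$, where
$$
 \mathcal AY=dY+\tfrac12\big(B[Y]N+NB[Y]\big)
$$
and $B[Y]$ denotes $B$ with $g_\pm$ replaced by $\tr(\Pi_\pm Y)$. We have
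$\tr(\Pi_\pm\mathcal AY)=D_\pm\tr(\Pi_\pm Y)$, and $\mathcal AY=dY$ if $Y=Y_\perp$. Hence
$\mathcal A$ is triangular with eigenvalues $D_+,D_-,d,d$. The remainder $\mathcal F$ depends on
$N$, $\na N$, $\m$, $\na\m$, $\na V$, and $\Delta V=(C-n_0)/\lambda_D^2$.

Apply (C) to $N-N_D$ with $X_0=L^q$ and $X_1=W^{2,q}\cap W_0^{1,q}$, treating $t$ as an
additional unknown. The trace space embeds into $C^1(\overline\Omega)$, since $q>5$. Let
$\mathcal U$ be defined by
$$
 \varrho>0\quad\mbox{and}\quad d>D_+/2\quad\mbox{on }\overline\Omega .
$$
This set contains every $N\ge0$ in the trace class with $n_0>0$. Its elements satisfy $n_0>0$,
because both $a_+n_++a_-n_-$ and $a_-n_++a_+n_-$ are positive. On $\mathcal U$, the maps
$\mathcal A$ and $\mathcal F$ are locally Lipschitz, and (A) gives maximal regularity. We obtain a
unique maximal solution on $[0,T_*)$. On compact subintervals, $N$, $\na N$, $\na V$, $B$, and
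$1/n_0$ are bounded.

{\em Step 2: Positive semidefiniteness.}
Let $Z=h(N)$ with $h(\nu)=\min\{\nu,0\}$. Since $\nu_1+\nu_2=n_0>0$, only $\nu_2$ can be negative,
and the eigenvalues are separated wherever $\nu_2\le0$. Thus $Z$ is a Lipschitz function of $x$.
It vanishes on $\pa\Omega$, and $\na Z=0$ a.e.\ on $\{\nu_2\ge0\}$. Testing \eqref{N} with $Z$ and
using \eqref{e4}, we get
$$
 \frac12\frac{d}{dt}\int_\Omega\tr Z^2\,dx\le
 \int_{\{\nu_2<0\}}\Big(\sum_j\tr(J_j\pa_jZ)-\Gamma\tr(N_\perp Z)\Big)dx .
$$
On $\{\nu_2<0\}$, set $\vartheta=|\nu_2|/(\nu_1-\nu_2)$ and $N'=\pa_jN$. By \eqref{DK}, the entries
of $\pa_jZ$ are $0$, $\vartheta N'_{12}$, $\vartheta N'_{21}$, and $N'_{22}$. Then \eqref{e1} and
Young's inequality give
\begin{align*}
 \tr(J_j\pa_jZ)&=-d(N'_{22})^2-\nu_2(d\,\pa_jV+B_{22})N'_{22}\\
 &\qquad-2d\vartheta|N'_{12}|^2
 -(\nu_1+\nu_2)\vartheta\operatorname{Re}(B_{12}\overline{N'_{12}})\\
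 &\le K\nu_2^2+\frac{\vartheta(\nu_1-\nu_2)^2}{8d}|B_{12}|^2 .
\end{align*}
By \eqref{e2} and $d>D_+/2$, the sum over $j$ of the last term is at most
$\frac12\Gamma\vartheta(\nu_1-\nu_2)^2|S_{12}|^2$. By \eqref{e3}, this equals
$\Gamma\tr(N_\perp Z)$. Gronwall's lemma now shows that $Z=0$. Hence $N\ge0$, and \eqref{bounds}
and \eqref{pop2} hold.

{\em Step 3: Bound for the electric energy.}
In Steps 3 to 5, the constants are independent of time. Set $\psi=V-V_D$,
$\phi=D_+n_++D_-n_-$, and $\phi_D=\frac12(D_++D_-)n_D$. Then $\psi$ and $\phi-\phi_D$ vanish on
$\pa\Omega$, and $-\lambda_D^2\Delta\psi=n_0-\widetilde C$ with a fixed $\widetilde C\in L^q(\Omega)$.
Adding the two equations \eqref{pop} gives
$$
 \pa_tn_0=\diver(\na\phi+\phi\na\psi+F_0),\qquad |F_0|\le Kn_0 .
$$
Test with $\psi$ and use $\phi\ge cn_0$:
\begin{align*}
 \frac{\lambda_D^2}{2}\frac{d}{dt}\|\na\psi\|_2^2
 &=-\frac1{\lambda_D^2}\int_\Omega(\phi-\phi_D)(n_0-\widetilde C)dx
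 -\int_\Omega\big(\na\phi_D+\phi\na\psi+F_0\big)\cdot\na\psi\,dx\\
 &\le-c\|n_0\|_2^2+K .
\end{align*}
Here we used $-\phi|\na\psi|^2-F_0\cdot\na\psi\le Kn_0$ and $\|\na\psi\|_2\le K(1+\|n_0\|_2)$. The
latter inequality also shows that the right-hand side is at most $K-c\|\na\psi\|_2^2$. Therefore
$\|\na\psi\|_2\le K$. By interpolation and elliptic regularity, for every $\eps>0$,
\begin{equation}\label{V3}
 \|\na V\|_3\le\eps\|n_0\|_3+K(\eps).
\end{equation}

{\em Step 4: $L^2$ bound.}
Let $\bar n=n_D/2$ and $v_\pm=n_\pm-\bar n$. Since
$n_\pm\na v_\pm=\frac12\na(n_\pm^2-\bar n^2)-v_\pm\na\bar n$, integration by parts and \eqref{V} yield
\begin{equation}\label{cubic}
 \int_\Omega D_\pm n_\pm\na V\cdot\na v_\pm\,dx\ge
 \frac1{2\lambda_D^2}\int_\Omega D_\pm n_\pm^3\,dx-KE,\qquad
 E:=\int_\Omega(1+n_0^2)(1+|\na V|)dx .
\end{equation}
H\"older's inequality and \eqref{V3} give $E\le\eps\|n_0\|_3^3+K(\eps)$. Test \eqref{pop2} with
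$v_\pm$ and add the two equations. As $\omega$ is bounded, the terms containing $F_\pm$, $f$, and
$\na\bar n$ are at most $\eps\|\na v\|_2^2+K(\eps)E$, where $v=(v_+,v_-)$. It follows that
$$
 \frac{d}{dt}\|v\|_2^2+c\|\na v\|_2^2+c\|n_0\|_3^3\le K .
$$
Consequently, on every time interval of length at most one,
\begin{equation}\label{L2}
 n_\pm\mbox{ is bounded in }L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3},\qquad
 \na V\mbox{ is bounded in }L^\infty(L^6).
\end{equation}

{\em Step 5: $L^\infty$ bound.}
For later use, we require in this step and the next only \eqref{L2}, the boundedness of $\na\m$,
and the following property:
\begin{equation}\label{om}
 \begin{gathered}
 \mbox{for }2<s<\infty,\mbox{ a bound for $n_0$ in $L^s(\Omega\times(t_1,t_2))$ implies}\\
 \mbox{a bound for $\omega$ in $L^s(\Omega\times(t_1+\delta,t_2))$ for each $\delta>0$.}
 \end{gathered}
\end{equation}
This is trivial in the present setting.

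Suppose that $n_0$ is bounded in $L^s$ for some $s\ge10/3$, and let $1/r=1/s+1/6$. By \eqref{L2},
$n_0(1+|\na V|)$ is bounded in $L^r$. Moreover, $n_0\omega$ is bounded in $L^s(L^b)$ with
$1/b=1/2+1/s$, and $L^b\subset W^{-1,r}$. The part of $f$ that is controlled by $|\na n_\pm|$ can be
written as $\beta\cdot\na v$ plus a bounded function, with $\beta$ bounded. We may therefore apply
(B) to the product of $v$ and a cutoff function in time.

If $r\le5$, we obtain a bound in $L^{s'}$ with $1/s'=1/s-1/31$ on a slightly shorter interval.
After finitely many steps, $r>5$, so $n_\pm$ is bounded and H\"older continuous. Then $V$ is bounded
in $L^\infty(W^{2,q})$ and $\omega$ is bounded in every $L^r$. Another application of (B) bounds
$\na n_\pm$ in every $L^r$, $r<\infty$.

We apply this on the intervals $(t-\delta,t)$ with $\delta=\min\{1,T_*/2\}$ and
$\delta\le t<T_*$. The interval $[0,\delta]$ is covered by Step 1. Since $0\le N\le n_0\sigma_0$,
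the bound stated in the theorem holds on $[0,T_*)$.

{\em Step 6: Continuation.}
Suppose that $T_*<\infty$. By Step 5, $n_\pm$ extends continuously to
$\overline\Omega\times[0,T_*]$. We have $n_0=n_D>0$ on $\pa\Omega$. Since $\na V$ is bounded,
Lemma \ref{lem} in the appendix applies to \eqref{pop2} and shows that $n_0(T_*)>0$ in $\Omega$.
Hence $n_0\ge c$ on $\overline\Omega\times[0,T_*]$.

It follows that $d$ is uniformly continuous, and that $B$ and $\Gamma$ lie in every $L^r$ up to
time $T_*$. Thus $\pa_tN-\diver(d\na N)\in L^r(W^{-1,r})$, and (B) gives $\na N\in L^r$ for all
$r<\infty$. Now \eqref{pop} shows that $\pa_tn_\pm-D_\pm\Delta n_\pm\in L^q$, so
$n_\pm\in W^{2,1}_q(0,T_*)$ by (A).

The only second derivatives in $\diver B$ are $\Delta n_\pm$, $\Delta V$, and $\Delta\m$. Therefore
$\diver B\in L^q$ and $\pa_tN-d\Delta N\in L^q$. By (A), $N\in W^{2,1}_q(0,T_*)$. So $N(t)$ converges
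in the trace space as $t\to T_*$. The limit is positive semidefinite with positive trace, and it
therefore belongs to $\mathcal U$. This contradicts (C), and $T_*=\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}

For $|\m|=1$, equation \eqref{LLG} is equivalent to
\begin{equation}\label{LLG2}
 \pa_t\m=\alpha\Delta\m-\m\times\Delta\m+\alpha|\na\m|^2\m
 -\kappa\,\m\times\big(\vec n+\alpha\,\m\times\vec n\big).
\end{equation}
Use $\m/|\m|$ in \eqref{N}-\eqref{coef}. The equation for $N$ contains no second derivatives of
$\m$, so the principal part of the coupled system is block diagonal. Hence (A) and (C) give a
unique maximal solution, as in Step 1. The function $z=|\m|^2-1$ solves
$\pa_tz=\alpha\Delta z+2\alpha|\na\m|^2z$ with zero initial and Neumann data, so $|\m|=1$. Step 2
is unchanged and gives $N\ge0$.

Suppose that $T_*<\infty$ and that $\na\m$ is bounded on $[0,T_*)$. Then Step 3 applies. Inequality
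\eqref{ent}, whose proof in Section \ref{sec.ent} uses only Steps 1 and 2, holds as well. Since
$|\tr J|\le K|G|$ and $\|n_0\|_1\le K(1+H_Q)$, Young's inequality and Gronwall's lemma give
\begin{equation}\label{fisher}
 \int_0^{T_*}\!\!\int_\Omega\frac{|G|^2}{n_0}\,dx\,dt\le K .
\end{equation}

Step 4 must be modified, because $\w\cdot\pa_t\m$ now contains a term that is quadratic in $N$.
Set $\vec Q_j=\alpha\pa_j\m-\m\times\pa_j\m$, which is bounded. Since $\w\cdot\m=0$, \eqref{LLG2}
implies
$$
 \w\cdot\pa_t\m=\sum_j\big(\pa_j(\w\cdot\vec Q_j)-\pa_j\w\cdot\vec Q_j\big)+\alpha\kappa|\w|^2 .
$$
Moreover, $|\na\w|\le K|G|+Kn_0(1+|\na V|)$. Thus \eqref{pop} becomes
\begin{gather*}
 \pa_tn_\pm=\diver\big(D_\pm(\na n_\pm+n_\pm\na V)+\widetilde F_\pm\big)
 \pm\big(\widetilde f+\alpha\kappa|\w|^2\big),\\
 |\widetilde F_\pm|\le Kn_0,\qquad|\widetilde f|\le K|G|+Kn_0(1+|\na V|).
\end{gather*}
We test these equations with $\theta v_+$ and $v_-$, where
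$\theta=\min\{1,\inf D_+/(4\alpha\kappa\lambda_D^2)\}$. Up to a multiple of $n_0^2$, the new term
contributes $\alpha\kappa|\w|^2(\theta n_+-n_-)$. This is positive only if $n_-<\theta n_+$, and in
that case $|\w|^2\le n_+n_-\le\theta n_+^2$. Therefore
$$
 \alpha\kappa|\w|^2(\theta n_+-n_-)\le\alpha\kappa\theta^2n_+^3
 \le\frac{\theta D_+}{4\lambda_D^2}n_+^3,
$$
which is absorbed by the cubic term in \eqref{cubic}. Furthermore,
$|G||v|\le\eps(1+n_0^3)+K(\eps)|G|^2/n_0$. The remaining terms are treated as in Step 4, and we get
$$
 \frac{d}{dt}\big(\theta\|v_+\|_2^2+\|v_-\|_2^2\big)+c\|\na v\|_2^2
 \le K+K\int_\Omega\frac{|G|^2}{n_0}dx .
$$
Together with \eqref{fisher}, this proves \eqref{L2} up to $T_*$.

Now \eqref{LLG2} bounds $\pa_t\m$ in $L^\infty((H^1)')$. As $\m$ is bounded in
$L^\infty(W^{1,\infty})$, it is uniformly continuous on $\overline\Omega\times[0,T_*)$. Apply (A) to
\eqref{LLG2} with $\mathcal A=\alpha-\m\times{}$, whose eigenvalues are $\alpha$ and $\alpha\pm i$.
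The remaining terms are bounded by $K(1+n_0)$, so \eqref{om} holds. Steps 5 and 6 then give
$n_0\ge c$ and $N,\m\in W_q^{2,1}(0,T_*)$. This contradicts (C). \qed

\section{Monotonicity of the entropy}\label{sec.ent}

We start with a pointwise inequality. It uses the logarithmic-mean multiplication known from
quantum gradient flows \cite{CM}.

\begin{lemma}\label{lem.pt}
Let $N>0$ and $X_j=\pa_j(\log N+V\sigma_0)$. Then
$$
 -\sum_j\tr(J_jX_j)+\Gamma\tr(N_\perp\log N)\ge\frac{D_+}{2}\frac{|G|^2}{n_0}.
$$
\end{lemma}

\begin{proof}
Let $\ell=\log(\nu_1/\nu_2)$ and $L=(\nu_1-\nu_2)/\ell$, with $L=\nu_1$ if $\ell=0$. Then
$\nu_2\le L\le\frac12(\nu_1+\nu_2)$. For Hermitian $Y$, define $\Lambda Y$ by
$(\Lambda Y)_{kk}=\nu_kY_{kk}$ and $(\Lambda Y)_{12}=LY_{12}$. Fix $j$ and drop it from the notation.
By \eqref{DK}, $G=\Lambda X$, and therefore
\begin{equation}\label{I}
 I:=\tr(GX)=\nu_1X_{11}^2+\nu_2X_{22}^2+2L|X_{12}|^2\ge\frac{\tr(G^2)}{n_0}.
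\end{equation}
Formula \eqref{e1} gives
$$
 -\tr(JX)=dI+\tr(BG)+(\nu_1+\nu_2-2L)\operatorname{Re}(B_{12}\overline{X_{12}}).
$$
Since $L\le\frac12(\nu_1+\nu_2)$, we have $\tr(\Pi_+\Lambda\Pi_+)\le\tr(N\Pi_+^2)=n_+$. The
Cauchy-Schwarz inequality for the form $\tr(Y\Lambda Y)$ then yields $g_+^2\le n_+I$. As
$D_+\le d\le D_-$,
$$
 \tr(BG)=(D_+-d)\frac{g_+^2}{n_+}+(D_--d)\frac{g_-^2}{n_-}\ge-(d-D_+)I .
$$
Next, $0\le\nu_1+\nu_2-2L\le\nu_1-\nu_2=L\ell$. So the last term in $-\tr(JX)$ has modulus at most
$$
 L\ell|B_{12}||X_{12}|\le D_+L|X_{12}|^2+\frac{L\ell^2}{4D_+}|B_{12}|^2
 \le\frac{D_+}{2}I+\frac{L\ell^2}{4D_+}|B_{12}|^2 .
$$
Altogether,
$$
 -\tr(JX)\ge\frac{D_+}2I-\frac{L\ell^2}{4D_+}|B_{12}|^2 .
$$
By \eqref{e2} and \eqref{e3}, the sum over $j$ of the subtracted term equals
$\frac12\Gamma L\ell^2|S_{12}|^2=\Gamma\tr(N_\perp\log N)$. The claim follows from \eqref{I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
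{\em Step 1: Entropy inequality.}
Since $N$ may be singular, we regularize. Let $N_\eps=N+\eps\sigma_0$, and compute $G_\eps$,
$J_\eps$, $\Gamma_\eps$ from $(N_\eps,V)$. On $[s,t]$, the functions $N$, $\na N$, and $1/n_0$ are
bounded, and $N\in W_q^{2,1}$. The coefficients \eqref{coef} are smooth functions of $(N,G)$ for
$\varrho>0$. Hence $N_\eps$ solves \eqref{N}, with $J_\eps$ and $\Gamma_\eps$, up to an error of
size $O(\eps)$ in $L^q$.

We test this equation with
$$
 \mu_\eps=\log N_\eps+(V-\mu_{D,\eps})\sigma_0,\qquad\mu_{D,\eps}=\log(n_D/2+\eps)+V_D .
$$
This function vanishes on $\pa\Omega$ and is $O(|\log\eps|)$, so the error contributes
$O(\eps|\log\eps|)$. By \eqref{V}, $\int_\Omega\tr(\pa_tN_\eps\,\mu_\eps)dx$ is the time derivative of
$H_Q$ with $N$ and $N_D$ shifted by $\eps\sigma_0$. The commutator does not contribute. By
\eqref{e4} and $\log\frac{1+z}{1-z}\ge2z$, the spin-flip term dissipates at least
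$4|\vec n|^2/(\tau\tr N_\eps)$. The current and the dephasing term are estimated by Lemma
\ref{lem.pt}, except for the term $-\tr J_\eps\cdot\na\mu_{D,\eps}$. We integrate over $(s,t)$ and
let $\eps\to0$. All integrands converge boundedly, and \eqref{ent} follows.

{\em Step 2: Exponential decay.}
Let the data be in thermal equilibrium. By Theorem \ref{thm1}, $n_0$ and $\psi=V-V_D$ are bounded
uniformly in time. The inequality $\log z\le z-1$ gives
$$
 \tr\big[N(\log N-\log(n_0/2)\sigma_0)\big]\le\frac{4|\vec n|^2}{n_0},\qquad
 n_0\log\frac{n_0}{n_D}-n_0+n_D\le\frac{(n_0-n_D)^2}{n_D}.
$$
Consequently,
\begin{equation}\label{Hup}
 H_Q\le\int_\Omega\frac{4|\vec n|^2}{n_0}dx+K\big(\|n_0-n_D\|_2^2+\|\na\psi\|_2^2\big).
\end{equation}
The function $u=n_0e^{\psi}/n_D$ is bounded and equals one on $\pa\Omega$. Since $\mu_D$ is
constant, $\tr G=n_0\na\log u$. The Poincar\'e inequality yields
$$
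 \int_\Omega\frac{2|G|^2}{n_0}dx\ge\int_\Omega\frac{|\tr G|^2}{n_0}dx
 =4\int_\Omega n_De^{-\psi}|\na\sqrt u|^2dx\ge c\|u-1\|_2^2 .
$$
We have $-\lambda_D^2\Delta\psi=n_0-n_D=n_De^{-\psi}(u-1)+n_D(e^{-\psi}-1)$. Testing with $\psi$ and
using $(e^{-\psi}-1)\psi\le0$, we find $\|\na\psi\|_2\le K\|u-1\|_2$. The same identity then gives
$\|n_0-n_D\|_2\le K\|u-1\|_2$.

By \eqref{Hup}, the dissipation in \eqref{ent} is at least $cH_Q$. Thus
$H_Q(t)+c\int_s^tH_Q\,dt'\le H_Q(s)$ for all $s<t$, which implies the exponential decay. Finally,
the eigenvalues of $N$ are bounded and $N_D$ is scalar, so $H_Q\ge c\|N-N_D\|_2^2$.
\end{proof}

\section{Necessity of the correction}\label{sec.nec}

\begin{proof}[Proof of Proposition \ref{prop}]
Positivity requires $|\w|\le\chi:=\sqrt{n_+n_-}$. We show that $\int\chi\,dx$ can decrease faster
than any prescribed rate. For $k\in\mathbb N$, let
$$
 n_\pm^0=e^{\ell_\pm},\qquad\ell_\pm=a_\mp\sin(kx_1),
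$$
and let $C$ be the mean value of $n_+^0+n_-^0$. The conserved mass $M=\int n_0\,dx$ does not depend
on $k$. At $t=0$, we have $\na V=O(1/k)$, $\Delta V=O(1)$, and $\na n_\pm=O(k)$. Hence the drift and
spin-flip terms in \eqref{pop} are $O(1)$. Using
$\pa_t\chi=\frac12\chi(\pa_tn_+/n_++\pa_tn_-/n_-)$ and integrating by parts, we find at $t=0$ that
\begin{align*}
 \frac{d}{dt}\int\chi\,dx
 &=\frac14\int\chi\,(D_+\na\ell_+-D_-\na\ell_-)\cdot\na(\ell_+-\ell_-)dx+O(1)\\
 &=-\frac{k^2}{4}a_+a_-(a_--a_+)^2\int\chi\cos^2(kx_1)dx+O(1).
\end{align*}
Since $p>0$, we can fix $k$ such that this is less than $-\Gamma_0M$. Then there are $t_0>0$ and
$\eps\in(0,1)$ with
$$
 \int\chi(t_0)dx<(1-\eps)\int\chi(0)dx-\Gamma_0Mt_0 .
$$
Let $\vec e\perp\m$ be a unit vector, and set $\w^0=(1-\eps)\chi(0)\vec e$. The resulting $N^0$ is
positive definite. By (i), $\chi$ does not depend on $\w^0$. Properties (ii) and (iii) would imply
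$$
 \int\chi(t_0)dx\ge\int\w(t_0)\cdot\vec e\,dx\ge(1-\eps)\int\chi(0)dx-\Gamma_0Mt_0,
$$
which is a contradiction.
\end{proof}

\begin{remark}\label{rem}
The rate found above is quadratic in the gradients, as is $\Gamma$. Positivity also explains the
current \eqref{split}. Let $\m$ be constant, and consider a transverse current
$-dG_\perp-(\beta_+g_++\beta_-g_-)N_\perp$ with coefficients depending on $n_\pm$. Take a state with
$\det N=n_+n_--|\w|^2\equiv0$ and a point where $\na N=0$. There, the second-order terms in
$\pa_t\det N$ are
$$
 n_-(D_+-d-2\beta_+n_+)\Delta n_++n_+(D_--d-2\beta_-n_-)\Delta n_- .
$$
As $\Delta n_\pm$ can take any value, $\pa_t\det N\ge0$ forces $\beta_\pm=(D_\pm-d)/(2n_\pm)$. This is
the term $\bar bN_\perp$ in \eqref{split}. The coefficients $\beta_\pm$ stay bounded as $n_\pm\to0$
only if $d\to D_\pm$. Our choice of $d$ is the fractional linear function of $n_+/n_-$ that has these
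two limits and takes the value $a_+a_-$ of the linear model at $n_+=n_-$.
\end{remark}

\begin{appendix}
\section{A positivity result}

The following lemma replaces the minimum principle. Its second step is a barrier argument of the
kind used for the doubling property of adjoint solutions \cite{Esc}. Let
$Q_r=B_r(x_0)\times(T-r^2,T)\subset\R^3\times\R$.

\begin{lemma}\label{lem}
Let $D_1,D_2\ge\delta_0>0$ be Lipschitz functions of $x$. Let $u_1,u_2\ge0$ be continuous on
$\overline{Q_R}$ with $\na u_i\in L^6(Q_R)$, and let $u=u_1+u_2$ be positive for $t<T$. Suppose that
$$
 \pa_tu_i=\diver(D_i\na u_i+F_i)+f_i\quad\mbox{in }Q_R,\qquad f_1+f_2=0,
$$
where $|F_i|\le Ku$ and $|f_i|\le K(|\na u_1|+|\na u_2|)+\omega u$ for some $\omega\in L^6(Q_R)$. Then
$u(x_0,T)>0$.
\end{lemma}

\begin{proof}
Take $x_0=0$, suppose that $u(0,T)=0$, and set $M(r)=\sup_{Q_r}u>0$.

{\em Step 1: The zero has infinite order.}
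On $B_1\times(-1,0)$, consider
$$
 u_i^r(x,t)=\frac{u_i(rx,T+r^2t)}{M(r)}\in[0,1].
$$
These functions solve a system of the same form with coefficients $D_i(rx)$. The constant $K$ is
replaced by $Kr$, and $\omega$ by a function whose $L^6$ norm is $O(r^{7/6})$. Apply (B) with
exponent $6$ to $\zeta u_i^r$, where $\zeta$ vanishes near the parabolic boundary. The terms
containing $\na\zeta\cdot\na u_i^r$ are written as divergences plus bounded functions. We obtain
bounds for $\na u_i^r$ in $L^6$ and for $u_i^r$ in a H\"older norm on compact subsets of
$B_1\times(-1,0]$, uniformly in $r$.

Every sequence $r\to0$ therefore has a subsequence along which $u_i^r$ converges locally uniformly
on $B_1\times(-1,0]$. The limit is a nonnegative solution to $\pa_tz=D_i(0)\Delta z$ with
$z(0,0)=0$. By the strong minimum principle, $z=0$. Hence $M(r/2)/M(r)\to0$ as $r\to0$, and so
$M(r)=O(r^l)$ for every $l\in\mathbb N$.

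{\em Step 2: The zero has finite order.}
Since $f_1+f_2=0$, we have
$$
 \pa_tu=\Delta(au)+\diver(\beta u),\qquad a=\frac{D_1u_1+D_2u_2}{u}\ge\delta_0,
$$
with bounded $a$ and $\beta$. For $s=T-t<\min\{1,R^2\}$ and $z=|x|^2/s$, let
$\varphi=s^{-k}(1-z)_+^2$. This function is of class $W^{2,\infty}$ in $x$. On $\{z<1\}$,
\begin{gather*}
 \pa_t\varphi=s^{-k-1}\big(k(1-z)^2-2z(1-z)\big),\qquad
 \Delta\varphi=s^{-k-1}\big(8z-12(1-z)\big),\\
 |\na\varphi|\le4s^{-k-1}(1-z).
\end{gather*}
Therefore
$$
 \pa_t\varphi+a\Delta\varphi-\beta\cdot\na\varphi\ge
 s^{-k-1}\big(k(1-z)^2-K(1-z)+8\delta_0z\big).
$$
For large $k$, the right-hand side is nonnegative, as one sees by treating $z\le\frac12$ and
$z\ge\frac12$ separately. Thus $\int u\varphi\,dx$ is positive and nondecreasing in $t$. On the
other hand, Step 1 gives
$$
 \int u\varphi\,dx\le Ks^{3/2-k}M(\sqrt s)\to0\quad\mbox{as }s\to0 .
$$
This contradiction proves the lemma.
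\end{proof}
\end{appendix}

\end{document}
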